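\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\tw}{\mathrm{tw}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calG}{\mathcal{G}}

\title{Directed Steiner Network:\\ Every Pattern on Planar Graphs, and Every Excluded Minor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An instance of \textsc{Directed Steiner Network} consists of an $n$-vertex digraph and a demand pattern $D$ on $k$ terminals. The aim is a smallest subgraph with an $a\to b$ path for each edge $ab$ of $D$. Galby, Kisfaludi-Bak, Marx, and Sharma classified the problem under two restrictions: the input is planar, and the class of allowed patterns is closed under identifying vertices. They found three cases, in which the exponent of $n$ has order $1$, $\sqrt k$, and $k$. We show that either restriction can be dropped.
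\begin{enumerate}
\item The same trichotomy, with the same boundaries, holds on every proper minor-closed class that contains the planar graphs. In particular, all patterns can be handled in time $f(k)\cdot n^{O(k)}$ on graphs excluding a fixed minor.
\item On planar graphs we determine the exponent of every single pattern $D$ up to a constant factor. It is the largest treewidth $\tau(D)$ of a minimal solution that is planar and subcubic.
\end{enumerate}
The lower bounds are reductions from \textsc{Clique}. They assume only that the exponent of $r$-\textsc{Clique} is linear in $r$, and do not use the Exponential Time Hypothesis. We also give a short proof of the structure theorem of Galby et al.\ with an optimal bound. As a by-product, planar digraphs have reachability-preserving minors with $O(k^2)$ vertices, which is tight.
\end{abstract}

\tableofcontents

\section{Introduction}

Many directed network design problems differ only in which pairs of terminals have to be connected. We record these pairs in a digraph $D$, the \emph{pattern}, whose $k$ vertices are the \emph{terminals} and whose edges are the \emph{demands}. Given $D$ and an $n$-vertex digraph $G$ containing the terminals, \textsc{Directed Steiner Network} (DSN) asks for a subgraph of $G$ with the fewest edges that has an $a\to b$ path for each demand $ab$. Out-stars give \textsc{Directed Steiner Tree}, and directed cycles give \textsc{Strongly Connected Steiner Subgraph} (SCSS). We write $\calD$-SN for the restriction to patterns from a class $\calD$, and $D$-SN if the pattern is fixed. Planarity, minors, and treewidth refer to the underlying undirected graph.

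\paragraph{Earlier work.}
Feldmann and Marx~\cite{FM} determined the classes $\calD$ for which $\calD$-SN is fixed-parameter tractable in $k$. For classes closed under identifying vertices there are five obstructions $\calA_1,\dots,\calA_5$: four kinds of diamonds, built on $K_{2,m}$, and the directed cycles. Chitnis et al.~\cite{CFHM} solved SCSS in time $2^{O(k)}n^{O(\sqrt k)}$ on graphs excluding a fixed minor. Eiben et al.~\cite{EKPS} solved DSN in time $f(k)\cdot n^{O(k)}$ on graphs of bounded genus. Galby et al.~\cite{GKMS} found a finite list of further classes $\calC_1,\dots,\calC_\kappa$, built on bicliques and on pairs of matchings, that separates these two running times in the plane.

\begin{theorem}[Galby et al.~\cite{GKMS}]\label{thm:old}
Let $\calD$ be a class of patterns with unboundedly many edges that is closed under transitive equivalence and identifying vertices. On planar graphs, $\calD$-SN can be solved in time
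\begin{enumerate}
\item $2^{O(k)}n^{O(1)}$ if $\calD$ contains no class $\calA_i$,
\item $f(k)\cdot n^{O(\sqrt k)}$ if $\calD$ contains some $\calA_i$ but no $\calC_i$,
\item $f(k)\cdot n^{O(k)}$ if $\calD$ contains some $\calC_i$.
\end{enumerate}
Under the Exponential Time Hypothesis (ETH), the terms $O(k)$ and $O(\sqrt k)$ are optimal.
\end{theorem}

This leaves two questions. Is the trichotomy special to the plane? The proof of Case~2 cuts a plane embedding into regions with Sperner's lemma, and Case~3 needs treewidth to be bounded in terms of diameter, which fails once a single apex vertex is allowed. And what happens for a class that is not closed under identification, or for one given pattern?

\paragraph{Lower bounds without ETH.}
Refutations of ETH were announced in October 2026; see \cite{OpenAI,MIT}. We therefore base lower bounds on one of its classical consequences~\cite{CHKX}.
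\begin{quote}
\textbf{Linear Clique Hypothesis (LCH).} There is a $\delta>0$ such that, for every sufficiently large $r$, no algorithm solves $r$-\textsc{Clique} in time $O(n^{\delta r})$.
\end{quote}
No particular value of $\delta$ is assumed. If LCH fails, then grouping rows solves $k\times k$ \textsc{Clique} in time $O(k^{\varepsilon k})$ for every $\varepsilon>0$. The new satisfiability algorithms are not known to give this; see~\cite{Molter}. We do not revisit the factor $2^{O(k)}$ in Case~1.

\paragraph{First result: every excluded minor.}
If a minor-closed class misses a planar graph, then it has bounded treewidth, and DSN on it is fixed-parameter tractable~\cite{FM}. We settle all other proper minor-closed classes.

\begin{theorem}\label{thm:minor}
Let $\calG$ be a proper minor-closed class containing all planar graphs, and let $\calD$ be closed under transitive equivalence and identifying vertices. Consider $\calD$-SN on $\calG$.
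\begin{enumerate}
\item \textbf{FPT:} If $\calD$ contains no $\calA_i$, it can be solved in time $2^{O(k)}n^{O(1)}$.
\item \textbf{Subexponential:} If $\calD$ contains some $\calA_i$ but no $\calC_i$, it can be solved in time $f(k)\cdot n^{O(\sqrt k)}$, and under LCH not in time $f(k)\cdot n^{o(\sqrt k)}$.
\item \textbf{Hard:} If $\calD$ contains some $\calC_i$, it can be solved in time $f(k)\cdot n^{O(k)}$, and under LCH not in time $f(k)\cdot n^{o(k)}$.
\end{enumerate}
\end{theorem}

The new parts are the algorithms in Cases 2 and~3.

\paragraph{Second result: every pattern.}
A digraph is \emph{subcubic} if each vertex meets at most three edges. Let $\tau(D)$ be the largest treewidth of a planar subcubic digraph that is an edge-minimal solution of $D$. We tacitly assume that $D$ has a demand, so $\tau(D)\ge1$.

\begin{theorem}\label{thm:pattern}
There is an absolute constant $c$ such that the following hold.
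\begin{enumerate}
\item[(i)] Planar DSN can be solved in time $f(k)\cdot n^{c\,\tau(D)}$ for a computable function $f$.
\item[(ii)] Let $D$ be any pattern and let $e\ge1$. If planar $D$-SN can be solved in time $O(n^e)$, then $\lfloor\tau(D)/c\rfloor$-\textsc{Clique} can be solved in time $O(n^{12e})$.
\end{enumerate}
Hence, under LCH, the optimal exponent of planar $D$-SN is $\Theta(\tau(D))$, with constants independent of $D$. In particular, no class $\calD$ on which $\tau$ is unbounded admits time $f(k)\cdot n^{o(\tau(D))}$.
\end{theorem}

Without closure there is no trichotomy. For example, the disjoint union of an out-star and $g\ge1$ single edges has $\tau=\Theta(g)$. The upper bound is \cite[Theorem~1.4]{FM}, and the lower bound comes from a directed grid whose crossings are stretched into edges. Theorem~\ref{thm:pattern} is in the spirit of the lower bounds for constraint satisfaction with a prescribed primal graph due to Marx~\cite{Marx} and Cohen-Addad et al.~\cite{CCMM}.

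\paragraph{The structure of minimal solutions.}
Galby et al.\ showed that the hard classes are those containing arbitrarily large \emph{tough pairs}: two large families of demands that are independent in a suitable sense (Definition~\ref{def:tough}). The \emph{condensation} of a digraph $H$ is obtained by contracting its strong components. Let $\mu(H)$ be the \emph{total branch degree} of the condensation, that is, the sum of $\max(\deg v-2,0)$ over its vertices. A pattern is \emph{reduced} if deleting any demand changes its transitive closure.

\begin{theorem}[Structure Theorem]\label{thm:structure}
Let $D$ be a reduced pattern on $k$ terminals, and let $H$ be a minimal solution of $D$.
\begin{enumerate}
\item[(a)] If $H$ is planar and $D$ has no $t$-tough pair, then $\mu(H)=O(tk)$ and $\tw(H)=O(\sqrt{tk})$.
\item[(b)] If $H$ is $K_h$-minor-free and $D$ has no $t$-tough pair, then $\mu(H)=O_h(t^6k)$ and $\tw(H)=O_h(t^3\sqrt k)$.
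\item[(c)] If $H$ is $K_h$-minor-free, then $\tw(H)=O_h(k)$.
\end{enumerate}
\end{theorem}

For constant $t$, part (a) gives the structure theorem of~\cite{GKMS}. For $t=k$ it gives the planar treewidth bound of~\cite{EKPS}. The bound $O(tk)$ is optimal (Section~\ref{sec:finish}). Its proof also has the following consequence.

\begin{corollary}\label{cor:minor}
Every planar digraph with $k$ terminals has a minor with $O(k^2)$ vertices that contains the terminals and has the same reachability relation on them.
\end{corollary}

Goranci, Henzinger, and Peng~\cite{GHP} proved an upper bound of $O(k^2\log k)$ and a lower bound of $\Omega(k^2)$ for this quantity.

\paragraph{What remains open.}
We remove the two restrictions of Theorem~\ref{thm:old} one at a time. We do not know whether Theorem~\ref{thm:pattern} has an analogue for every minor-closed class. Also, we can compute $\tau(D)$ up to a constant factor, but we have no closed formula for it.

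\subsection{Overview of the proofs}

The algorithms rest on two known results.

\begin{theorem}[{\cite[Theorem 1.5]{FM}}]\label{thm:FM}
An edge-weighted instance of DSN that has an optimum solution of treewidth at most $w$, where $w\ge2$, can be solved in time $2^{O(kw\log w)}n^{O(w)}$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.10]{GKMS}}]\label{thm:cleaning}
If $\calD$ is closed under transitive equivalence and identifying vertices and contains no $\calC_i$, then there is a $t$ such that no member of $\calD$ has a $t$-tough pair.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:minor} from Theorem~\ref{thm:structure}]
Case~1 holds on all graphs~\cite{FM}. The class $\calG$ excludes some $K_h$. Replace the input pattern by a reduced subgraph with the same transitive closure; this subgraph is again in $\calD$. Optimum solutions are minimal. They have treewidth $O(\sqrt k)$ in Case~2 by Theorems~\ref{thm:cleaning} and~\ref{thm:structure}(b), and treewidth $O(k)$ in Case~3 by Theorem~\ref{thm:structure}(c). Now apply Theorem~\ref{thm:FM}.

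The lower bounds are inherited from the plane. There is a polynomial reduction from $r$-\textsc{Clique} to $r\times r$ \textsc{Grid Tiling} \cite[Theorem~14.28]{book}. The polynomial reductions of~\cite{CFHM} and \cite[Section~5]{GKMS} turn the latter into planar $\calA_i$-SN with $O(r^2)$ terminals, and into planar $\calC_i$-SN with $O(r)$ terminals.
\end{proof}

\paragraph{The plane (Section~\ref{sec:plane}).}
After suitable contractions, a minimal solution is triangle-free and its nonterminals have degree at least four. By Euler's formula it then looks like the square grid at all but $O(k)$ places. Minimality forces a demand that needs an edge of this grid to go straight on. So the solution is an arrangement of $O(k)$ lines, each needed by a demand. If there are many more than $tk$ crossings, then some $t$ lines all cross $t$ others, and their demands form a tough pair.

\paragraph{Excluded minors (Section~\ref{sec:minor}).}
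A minor-free graph of large treewidth has a large flat wall, which is planar up to a few apex vertices and parts attached along at most three vertices. In a contracted solution, an apex has only $O(k)$ neighbours, and a set without terminals cannot be cut off by three vertices. Thus large treewidth gives a large planar ball without terminals. If there is no tough pair, the planar bound makes this ball grow exponentially, although the whole solution has polynomial size. This leads to (b). For (c), we show that a diameter bound in the style of~\cite{EKPS} survives the deletion of the apex vertices.

\paragraph{Hardness (Section~\ref{sec:hard}).}
The reductions in \cite{CFHM,GKMS} are designed separately for each family of patterns. We use a minimal solution itself as the layout of the reduction. Edges become bundles of wires, and minimality forces the use of one wire from each bundle. Vertices of degree three become copies of a single gadget, which can enforce any relation contained in $\{\alpha+\beta+\gamma=0\}$ on the three chosen wires. Such relations suffice to encode \textsc{Grid Tiling} by flows around the bricks of a wall.

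\section{Tough pairs and minimal solutions}\label{sec:prelim}

A \emph{solution} of $D$ is a digraph $H$, with the terminals placed on its vertices, that has an $a\to b$ path for each demand $ab$. In Sections~\ref{sec:prelim}--\ref{sec:minor}, several terminals may share a vertex, and paths may have length zero. An edge is \emph{essential} for $ab$ if it lies on every $a\to b$ path. A solution is \emph{minimal} if each edge is essential for some demand and no nonterminal is isolated. Degrees count edges in both directions. Neighbours, distances, and components are undirected unless we say otherwise.

\begin{definition}[\cite{GKMS}]\label{def:tough}
A \emph{$t$-tough pair} in a reduced pattern $D$ consists of two sets $E_1,E_2$ of $t\ge1$ demands each, with $4t$ distinct endpoints, such that
\begin{enumerate}
\item $D$ has no path from the head of a demand in $E_1\cup E_2$ to the tail of such a demand, and
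\item for all $ab\in E_1$ and $cd\in E_2$, $D$ has no path in either direction between $a$ and $c$, or between $b$ and $d$.
\end{enumerate}
\end{definition}

The definition in~\cite{GKMS} also requires that none of these demands is implied by a longer path. This is automatic in a reduced pattern.

We use the following known facts.
\begin{enumerate}
\item[(F1)] A $K_h$-minor-free graph of treewidth $w$ has a square grid minor, and hence a wall, of side $\Omega_h(w)$~\cite{DH}.
\item[(F2)] If every vertex of a planar graph is within distance $\rho\ge1$ of a set of $s$ vertices, then its treewidth is $O(\rho\sqrt s)$~\cite{DFHT}.
\item[(F3)] A minimal solution of SCSS with $p$ terminals has a set of at most $9p$ vertices whose deletion leaves treewidth at most $2$ \cite[Lemma~2.1]{CFHM}.
\item[(F4)] If $G$ is $K_h$-minor-free and $\tw(G-M)\le2$, then there is a set $Y\supseteq M$ of size $O_h(|M|)$ such that each component of $G-Y$ has $O_h(1)$ neighbours. This is the linear protrusion decomposition of~\cite{Kim}.
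\end{enumerate}

The next lemma is the acyclic case of a labelling argument of Eiben et al.~\cite{EKPS}.

\begin{lemma}\label{lem:path}
Let $P$ be an $x\to y$ path in an acyclic minimal solution. The number of edges outside $P$ with head on $P$ is at most the number of terminal vertices that reach $y$. The number with tail on $P$ is at most the number of terminal vertices reachable from $x$. In particular, all degrees are at most $2k$.
\end{lemma}

\begin{proof}
Let $e\notin E(P)$ have head $v\in V(P)$ and be essential for $ab$. Every $a\to v$ path ends with $e$, since otherwise we could extend it to an $a\to b$ path avoiding $e$. Hence $v$ is the first vertex of $P$ reachable from $a$, and the vertex $a$ determines $e$. Also, $a$ reaches $y$. The second statement is symmetric, and the last is the case of a one-vertex path.
\end{proof}

A \emph{piece} of an acyclic minimal solution $H$ is a pair $(J,X)$, where $J$ is a subgraph of $H$ and $X\subseteq V(J)$, such that each vertex of $J-X$ is a nonterminal all of whose edges belong to $J$.

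\begin{lemma}\label{lem:piece}
If $(J,X)$ is a piece, then $J$ is a minimal solution of a pattern on $X$.
\end{lemma}

\begin{proof}
Let $e\in E(J)$ be essential for $ab$. Follow an $a\to b$ path backwards and forwards from $e$ until it first meets $X$, in $x$ and $y$ respectively. This subpath lies in $J$. An $x\to y$ path avoiding $e$ would give an $a\to b$ path avoiding $e$. So the pairs $xy$ form the required pattern.
\end{proof}

\section{The structure theorem in the plane}\label{sec:plane}

\subsection{Normal solutions}

Let $H$ be a minimal solution and let $C$ be its condensation. Paths of $C$ lift to $H$, so $C$ is an acyclic minimal solution of the same pattern. For $v\in V(C)$, let $S_v$ be the corresponding strong component. Its \emph{portals} are its terminals and its vertices incident with edges to or from other strong components. Let $p(v)$ be $\deg_C v$ plus the number of terminals in $S_v$, so there are at most $p(v)$ portals. The next lemma follows \cite[Section~3.1]{GKMS}.

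\begin{lemma}\label{lem:scc}
\begin{enumerate}
\item[(1)] If $v$ is a nonterminal of $C$ of degree at most $2$, then $S_v$ is a single vertex with in-degree and out-degree $1$.
\item[(2)] Each $S_v$ has a set $M_v$ of at most $10p(v)$ vertices, including all portals, with $\tw(S_v-M_v)\le2$.
\item[(3)] If $H$ is $K_h$-minor-free, then $\tw(H)=O_h(\sqrt{\mu(H)+k})$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Some demand path passes through $S_v$, so one edge enters it and one leaves it. All demands can cross $S_v$ along one fixed path. By minimality $S_v$ is this path, and a strongly connected path is a single vertex.

(2) If an edge of $S_v$ could be deleted with the portals remaining mutually reachable, it would not be essential. So (F3) applies, and we add the portals to the set it gives.

(3) Delete $M_v$ for each $v$ that is a terminal or has degree at least $3$. This removes $O(\mu(H)+k)$ vertices. Each remaining component is a path or lies in some $S_v-M_v$, so it has treewidth at most $2$. Thus $H$ has only $O(\mu(H)+k)$ disjoint $3\times3$ grid minors, and (F1) gives the bound.
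\end{proof}

Call a solution \emph{normal} if it is acyclic and minimal, and each nonterminal has in-degree and out-degree at least~$2$.

Suppose that a nonterminal $u$ of $C$ has only one outgoing edge $uv$. Contract $u$ into $v$. The directed paths between the remaining vertices are unchanged, except that they lose the edge $uv$. So the result is again an acyclic minimal solution. The same holds if $u$ has only one incoming edge. Repeating these steps gives a normal solution $H^*$, which is a minor of $H$. Each step removes one vertex and one edge, and only terminals have degree less than $2$. Therefore
\begin{equation}\label{eq:mu}
\mu(H)\le 2\bigl(|E(C)|-|V(C)|\bigr)+2k\le 2|E(H^*)|+2k .
\end{equation}
For parts (a) and (b) of Theorem~\ref{thm:structure}, it remains to count the edges of normal solutions.

\begin{lemma}\label{lem:normal}
Let $H$ be a normal solution.
\begin{enumerate}
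\item[(1)] Each edge $uv$ is the only $u\to v$ path. The underlying graph is simple and triangle-free.
\item[(2)] Each nonempty set $Z$ of nonterminals has at least four neighbours outside $Z$.
\item[(3)] Each piece $(J,X)$ has at most $2|X|^3$ edges.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) An edge with a parallel path is not essential, and every acyclic triangle has such an edge.

(2) Take a maximal directed path within $Z$. Its first vertex has two in-neighbours outside $Z$, and its last vertex has two out-neighbours outside $Z$. By acyclicity these four vertices are distinct.

(3) By Lemma~\ref{lem:piece}, the edges of $J$ are covered by $|X|^2$ directed paths. On such a path, each vertex outside $X$ has an incoming edge off the path. By Lemma~\ref{lem:path}, the path has at most $2|X|$ vertices.
\end{proof}

We prove the planar bound for pieces, because Section~\ref{sec:minor} applies it inside nonplanar solutions.

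\begin{lemma}[Planar pieces]\label{lem:planar}
There is an absolute constant $c_0$ with the following property. Let $H$ be a normal solution of a reduced pattern with no $t$-tough pair. If $(J,X)$ is a piece of $H$ and $J$ is planar, then $|E(J)|\le c_0t|X|$.
\end{lemma}

\subsection{An arrangement of lines}

Fix $H$ and $(J,X)$ as in Lemma~\ref{lem:planar}, embed $J$ in the sphere, and put $q=|X|$. A \emph{quadrangle} is a face whose boundary, ignoring isolated vertices, is a $4$-cycle.

\begin{lemma}\label{lem:euler}
Consider a simple triangle-free plane graph with $\nu$ vertices and $m\ge2\nu-s$ edges. Then it has at least $\nu-3s$ quadrangles, and its other faces have total length at most $10s$.
\end{lemma}

\begin{proof}
For a forest we have $s\ge\nu\ge m$, and both claims are trivial. Otherwise each face boundary contains a cycle. So each face has length at least $4$, with equality exactly for quadrangles. There are at least $m-\nu\ge\nu-s$ faces, and hence
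\[
\sum_F(\mathrm{length}(F)-4)\le 2m-4(m-\nu)\le 2s .
\]
At most $2s$ faces are not quadrangles, and their total length is at most $4\cdot2s+2s$.
\end{proof}

A vertex of $J$ is a \emph{crossing} if it is outside $X$, has degree $4$, and is incident only with quadrangles. The graph $J$ has at least $2|V(J)|-2q$ edges. Being planar and triangle-free, it has at most $2|V(J)|$ edges, so $\sum_v\max(\deg_Jv-4,0)\le4q$. By Lemma~\ref{lem:euler} with $s=2q$, at most $q+4q+20q=25q$ vertices are not crossings. Their total degree is at most $4\cdot25q+4q=104q$.

\begin{lemma}\label{lem:straight}
At a crossing $v$, each incoming edge is opposite to an outgoing edge, and opposite edges are essential for the same demands.
\end{lemma}

\begin{proof}
Suppose that edges $u\to v$ and $v\to w$ are consecutive around $v$, and let $uvwz$ be the quadrangle between them. The orientation $w\to z\to u$ would close a directed cycle. The orientations $u\to z\leftarrow w$ and $u\leftarrow z\to w$ contradict Lemma~\ref{lem:normal}(1). So we have $u\to z\to w$, and any path using both $uv$ and $vw$ can be rerouted to avoid both.

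Now let $uv$ be essential for $ab$. Since $v$ is not a terminal, each $a\to b$ path continues after $uv$. It cannot continue along an edge next to $uv$, so it uses the opposite edge. The argument for an outgoing edge is symmetric.
\end{proof}

A \emph{line} is a maximal directed path whose internal vertices are crossings and which uses opposite edges at each of them. The lines partition $E(J)$, and their ends are not crossings. So the number $\ell$ of lines is at most $52q$. Exactly two lines pass through each crossing, and we say that they \emph{cross}. By Lemma~\ref{lem:straight}, we can choose for each line a demand for which all its edges are essential.

\begin{lemma}\label{lem:lines}
If $x$ precedes $y$ on a line, then the line contains the only $x\to y$ path of $H$. Two lines cross at most once, and no three lines cross pairwise.
\end{lemma}

\begin{proof}
A second $x\to y$ path would miss an edge of the line between $x$ and $y$, and the demand of the line could be rerouted along it. If two lines crossed twice, the two crossings would appear on them in the same order, by acyclicity, giving two such paths. If three lines crossed pairwise, their three crossings could be named $x,y,z$ so that the lines lead from $x$ to $y$, from $y$ to $z$, and from $x$ to $z$. This gives two $x\to z$ paths.
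\end{proof}

\subsection{From many crossings to a tough pair}\label{sec:finish}

The idea that a grid of essential paths yields a tough pair comes from \cite[Section~3.4]{GKMS}. The verification is short here because every edge of a line is essential.

\begin{lemma}\label{lem:tough}
There are no two families of $t$ lines such that each line of the first crosses each line of the second.
\end{lemma}

\begin{proof}
We show that the demands of two such families would form a $t$-tough pair. A path in $D$ gives a path in $H$, so it suffices to exclude the relevant paths in $H$, including those of length zero.

Let lines $P$ and $Q$, with demands $ab$ and $cd$, cross at $v$. Both $a$ and $c$ reach the nonterminal $v$, which reaches $b$ and $d$. By acyclicity, neither $b$ nor $d$ reaches $a$ or $c$. If $a$ reached $c$, we could go from $a$ to $c$, enter $v$ along $Q$, and continue to $b$. This avoids the edge of $P$ entering $v$. If $d$ reached $b$, we could go from $a$ to $v$, leave along $Q$, and continue through $d$ to $b$. This avoids the edge of $P$ leaving $v$. Both contradict essentiality. By symmetry, $c$ does not reach $a$, and $b$ does not reach $d$.

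Next let $P$ and $P'$ be lines of the same family, with demands $ab$ and $a'b'$. A line $Q$ of the other family crosses them at $v$ and $v'$, say in this order. A path from $b'$ to $a$ would close a directed cycle. A path from $b$ to $a'$ would give a $v\to v'$ path starting along $P$, contrary to Lemma~\ref{lem:lines}. Finally, there is a path that goes from $a$ to $v$, along $Q$ to $v'$, and on to $b'$. It avoids an edge of $P$ and an edge of $P'$, so $b'\ne b$ and $a\ne a'$.

Thus all $4t$ endpoints are distinct, and both conditions of Definition~\ref{def:tough} hold.
\end{proof}

Systems of curves with many crossings are known to contain two large mutually crossing families; see Fox, Pach, and T\'oth~\cite{FPT}. In our setting, the sampling argument familiar from the crossing lemma gives a direct proof.

\begin{proof}[Proof of Lemma~\ref{lem:planar}]
Let $N$ be the number of crossings. Since $|E(J)|=2N+\ell$ and $\ell\le52q$, it suffices to show that $N\le1120\,t\ell$. Suppose otherwise.

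Keep each line independently with probability $p=1/(16t)$, and let $\ell'$ be the number of kept lines. Let $\Gamma$ be the plane graph whose vertices are the crossings of two kept lines, and whose edges are the parts of kept lines between consecutive such crossings. It has at least $2|V(\Gamma)|-\ell'$ edges. By Lemma~\ref{lem:lines}, it is simple and triangle-free, and the sides of each quadrangle lie on four distinct lines. By Lemma~\ref{lem:euler}, the expected number of its quadrangles is at least $p^2N-3p\ell$.

Call an edge of $\Gamma$ \emph{short} if it has fewer than $2t$ crossings of $J$ in its interior. There are at most $2N\cdot2t$ candidates for a short edge, and each needs three lines to be kept. So the expected number of faces with a short side is at most $8tp^3N=p^2N/2$. Call a face \emph{crowded} if it contains more than $t$ of the $2\ell$ ends of lines. No end lies on $\Gamma$, and at most $2\ell/t$ faces are crowded. Now
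\[
\frac{p^2N}{2}-3p\ell-\frac{2\ell}{t}=\frac{N-1120\,t\ell}{512\,t^2}>0 .
\]
Hence some outcome has a quadrangle $F$ that is not crowded and has no short side. Let its sides be $\sigma_1,\dots,\sigma_4$ in cyclic order.

At least $2t$ lines cross the interior of $\sigma_1$. Follow each of them into $F$, ignoring its direction. By Lemma~\ref{lem:lines}, it cannot meet $\sigma_1$ again, nor $\sigma_2$ or $\sigma_4$. At most $t$ of these lines end in $F$, so at least $t$ run through $F$ to $\sigma_3$. Likewise, at least $t$ other lines run through $F$ from $\sigma_2$ to $\sigma_4$. By the Jordan curve theorem, each of the former crosses each of the latter. This contradicts Lemma~\ref{lem:tough}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}(a)]
The normal solution $H^*$, together with its set of terminal vertices, is a planar piece. So $|E(H^*)|\le c_0tk$. Apply \eqref{eq:mu} and Lemma~\ref{lem:scc}(3).
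\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:minor}]
Let $D$ be a reduced pattern describing reachability among the terminals, and let $H$ be a minimal solution inside the given digraph. There is no $k$-tough pair, so $H^*$ has $O(k^2)$ vertices. To keep the terminals distinct, modify the construction of $H^*$ as follows. Split each strong component containing terminals into connected parts with one terminal each, and contract only these parts. The component stays strongly connected, and at most $k$ vertices are added in total.
\end{proof}

\paragraph{Optimality.}
A \emph{block} consists of $s$ directed rows crossing $s$ directed columns, with terminals at their $4s$ ends and a demand along each row and column. Take $m$ blocks and further terminals $z_0,\dots,z_m$. Add an edge and a demand from $z_{i-1}$ to each source of block $i$, and from each sink of block $i$ to $z_i$. This is a planar acyclic minimal solution with $k=\Theta(ms)$ and $\mu=\Omega(ms^2)=\Omega(sk)$. For demands belonging to different blocks, the tail of one reaches the tail of the other. So a tough pair uses only the $4s+2$ terminals of one block and its two vertices $z_{i-1},z_i$, and there is no $(s+1)$-tough pair.

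\section{Excluding a minor}\label{sec:minor}

In this section, all hidden constants may depend on $h$.

\subsection{A planar graph that captures the treewidth}

A \emph{cell decomposition} of a graph expresses it as a union of edge-disjoint subgraphs, the \emph{cells}. It also specifies a set of vertices, the \emph{nodes}, that includes every vertex lying in two cells. All cells, except possibly one \emph{outer} cell, must contain at most three nodes. The \emph{incidence graph} joins each cell to the nodes in it.

We use the flat wall theorem of Robertson and Seymour, with the linear bound of Kawarabayashi, Thomas, and Wollan. The \emph{pegs} of a wall are the vertices that have degree two before its edges are subdivided.

\begin{theorem}[{\cite[Theorems 1.4 and 1.5]{KTW}}]\label{thm:flat}
For each $h$ there is a $c_h$ with the following property. If a $K_h$-minor-free graph $G$ contains a $c_hr$-wall, then there are a set $A$ of at most $c_h$ vertices, an $r$-wall $W$ in $G-A$, and a cell decomposition of $G-A$ with planar incidence graph, such that $W$ lies in the union of the non-outer cells and all pegs of $W$ are nodes.
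\end{theorem}

In the language of~\cite{KTW}, the non-outer cells form a rendition in a disk of the flat side of a separation. The outer cell is the other side, and it is placed outside the disk.

\begin{lemma}\label{lem:flat}
Let $G$ be $K_h$-minor-free, with treewidth larger than a suitable constant. Then there are a set $A$ of $O(1)$ vertices and a component $K$ of $G-A$ that has a cell decomposition whose incidence graph $I$ is connected and planar, with $\tw(G)=O(\tw(I))$. Two nodes at distance $d$ in $K$ have distance at most $2d$ in $I$.
\end{lemma}

\begin{proof}
By (F1), we can apply Theorem~\ref{thm:flat} with $r=\Omega(\tw(G))$ and $r\ge6$. Let $K$ be the component containing $W$. Restrict the cells to $K$ and discard the empty ones. A path between two nodes splits at nodes into subpaths lying in single cells. This gives the claim on distances. Each cell contains a node, because $K$ is connected and contains a node. So $I$ is connected.

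Take an optimal tree decomposition of $I$. In each bag, drop the outer cell and replace every other cell by its nodes. For each non-outer cell, attach its vertex set as a new leaf bag next to a bag that contained the cell. This gives a tree decomposition of a graph containing $W$.

Extend each of the $r-2$ inner vertical paths of $W$ along the top row to the next peg on its right. The extended paths are disjoint. The unions of one extended path and one horizontal path are connected and pairwise intersecting, so some bag meets all of them. This bag has at least $r-2$ vertices. It is not a new leaf bag: one of the unions avoids the at most three nodes of the cell in question, and since this union is connected and contains a node, it avoids the whole cell. Hence $r-2\le3(\tw(I)+1)$.
\end{proof}

\subsection{Patterns without large tough pairs}

In this subsection, $H$ is a $K_h$-minor-free normal solution of a reduced pattern with no $t$-tough pair. We first prove a bound with an extra logarithm. Since it holds for every piece, a recursion then removes the logarithm.

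\begin{lemma}\label{lem:log}
If $(J,X)$ is a piece of $H$ and $q=|X|\ge2$, then $\tw(J)=O(t\sqrt q\log q)$.
\end{lemma}

\begin{proof}
We may assume that Lemma~\ref{lem:flat} applies to $J$, giving $A$, $K$, and $I$. By Lemmas~\ref{lem:path} and~\ref{lem:piece}, all degrees in $J$ are at most $2q$. So $X'=X\cup N_J(A)$ has size $O(q)$. For each vertex of $X'$ in $K$, mark one cell containing it. Also mark the outer cell, or an arbitrary cell if there is no outer cell.

Consider an unmarked cell, and let $Z$ be the set of its vertices that are not nodes. Then $Z$ avoids $X'$. So it consists of nonterminals, and all edges of $H$ incident with $Z$ lie in the cell. Thus $Z$ has at most three neighbours, and it is empty by Lemma~\ref{lem:normal}(2). Each unmarked cell therefore consists of at most three nodes and edges between them. These edges can be drawn alongside the star of the cell in $I$. Hence the union of the unmarked cells is planar.

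Choose a node $x$ as far as possible in $I$ from the marked cells, and write this odd distance as $2\rho+3$. By (F2), $\tw(J)=O((\rho+2)\sqrt q)$. It remains to show that $\rho=O(t\log q)$, and we may assume that $\rho\ge1$.

A node within distance $2\rho$ of $x$ in $I$ lies only in unmarked cells. So it is outside $X'$, and all its edges in $H$ lie in unmarked cells and lead to nodes. By induction on $i\le\rho$, each vertex at distance $i$ from $x$ in $H$ is such a node, within distance $2i$ of $x$ in $I$.

For $1\le i\le\rho$, let $J_i$ consist of the edges of $H$ with an end at distance less than $i$ from $x$, and let $X_i$ be the set of vertices at distance exactly $i$. Then $(J_i,X_i)$ is a planar piece contained in $J$. Put $m_i=|E(J_i)|$ and $m_0=0$. Each vertex of $X_i$ has an edge to distance $i-1$, so $|X_i|\le m_i-m_{i-1}$. Lemma~\ref{lem:planar} gives
\[
m_i\le c_0t\,(m_i-m_{i-1}).
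\]
As $m_1\ge1$, it follows that $m_\rho\ge(1+1/(c_0t))^{\rho-1}$. On the other hand, $m_\rho\le2q^3$ by Lemma~\ref{lem:normal}(3). Hence $\rho=O(t\log q)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}(b)]
By \eqref{eq:mu} and Lemma~\ref{lem:scc}(3), it suffices to show that the normal solution $H$ has $O(t^6k)$ edges. Call $|X|$ the \emph{order} of a piece $(J,X)$. By Lemma~\ref{lem:log}, there is a $q_0=O(t^3)$ such that each piece of order $q\ge q_0$ satisfies
\[
\tw(J)+1\le\min(q^{0.9},\,q/12).
\]
By the balanced separator property of treewidth, such a $J$ is a union of edge-disjoint subgraphs $J_1,J_2$ that share a set $S$ of at most $\tw(J)+1$ vertices, where each $J_i-S$ contains at most $2q/3$ vertices of $X$. The pairs $(J_i,(X\cap V(J_i))\cup S)$ are pieces. Each has order at most $3q/4$, and their orders sum to at most $(1+2q^{-0.1})q$.

Start with $H$ and its terminal vertices, and split pieces until all have order less than $q_0$. Along each branch of the recursion the orders decrease geometrically. So the product of the factors $1+2q^{-0.1}$ along a branch is bounded by an absolute constant, and the final pieces have total order $O(k)$. By Lemma~\ref{lem:normal}(3), a final piece of order $q$ has at most $2q_0^2q$ edges. Thus $H$ has $O(q_0^2k)=O(t^6k)$ edges.
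\end{proof}

\subsection{Arbitrary patterns}

The next lemma is a degree-weighted form of the diameter argument of~\cite{EKPS}.

\begin{lemma}\label{lem:diameter}
Let $K$ be a connected acyclic minimal solution with $q$ terminal vertices, in which all nonterminals have degree at least $3$. Then any two vertices of $K$ are joined by an undirected path whose vertices have total degree at most $50q$.
\end{lemma}

\begin{proof}
Call two terminals \emph{comparable} if one reaches the other. Let $n(x)$ count the terminal vertices comparable with $x$, including $x$. Let $P$ be a directed path between terminals $x$ and $y$. By Lemma~\ref{lem:path}, at most $n(x)+n(y)$ ends of other edges lie on $P$. Each nonterminal of $P$ has such an end, and $P$ has at most $n(x)$ terminal vertices. So the total degree on $P$ is at most $5(n(x)+n(y))$.

Every edge lies on a directed path between terminals. If two such paths meet, then the start of one reaches the end of the other. Hence the comparability graph on the terminals is connected. Let $x_0,\dots,x_m$ be a shortest path in it between two given terminals. Each terminal is comparable with at most three of the $x_i$, so $\sum_in(x_i)\le3q$. Directed paths between consecutive $x_i$ therefore have total degree at most $30q$ altogether. Finally, each vertex is joined to some terminal by a path of total degree at most $10q$.
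\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}(c)]
Suppress all nonterminals of $H$ with in-degree and out-degree $1$. This preserves minimality, and it preserves the treewidth unless that is at most $2$. By Lemma~\ref{lem:scc}(1), all nonterminals of the condensation $C$ now have degree at least $3$.

\emph{Shrinking the strong components.} Apply (F4) to $S_v$ and the set $M_v$ of Lemma~\ref{lem:scc}(2). We get a set $Y_v\supseteq M_v$ of size $O(p(v))$. Each component of $S_v-Y_v$ has treewidth at most $2$, contains no portal, and has $O(1)$ neighbours in $H$, all in $Y_v$. Contract each of these components to a vertex. Let $H'$ be the resulting minor of $H$, and let $S'_v$ be the image of $S_v$. The graph $S'_v$ is connected. All neighbours of its contracted vertices lie in $Y_v$, so
\begin{equation}\label{eq:short}
\text{each undirected path of $H'$ has at most $3|Y_v|+1=O(p(v))$ vertices in $S'_v$.}
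\end{equation}
Moreover, $\tw(H)=O(\tw(H')+1)$. To see this, take a tree decomposition of $H'$ and replace each contracted vertex by its neighbours. Then attach a decomposition of each contracted component, with these neighbours added to all its bags.

\emph{Deleting the apex vertices.} We may assume that Lemma~\ref{lem:flat} applies to $H'$, giving $A$ and $I$. We show that each component of $H'-A$ has diameter $O(k)$. Then $I$ has diameter $O(k)$, so (F2) gives $\tw(I)=O(k)$, and the theorem follows.

Let $B$ be the set of the $O(1)$ vertices $v$ of $C$ for which $S'_v$ meets $A$. By Lemma~\ref{lem:path}, each of them has $p(v)\le3k$. For a component $K$ of $C-B$, let $q_K$ be the number of terminals in $K$ plus the number of edges between $K$ and $B$. Then $q_K\ge1$ and $\sum_Kq_K=O(k)$.

Together with its terminals and the neighbours of $B$ in it, $K$ is a piece of $C$. By Lemmas~\ref{lem:piece} and~\ref{lem:diameter}, any two vertices of $K$ are joined by a path on which $\deg_K$ sums to at most $50q_K$. On this path, $p(v)$ sums to at most $51q_K$. By \eqref{eq:short}, the subgraph of $H'-A$ induced by the sets $S'_v$ with $v\in V(K)$ has diameter $O(q_K)$. So a shortest path of $H'-A$ has $O(q_K)$ vertices in this subgraph. By \eqref{eq:short} again, it has $O(k)$ vertices in the sets $S'_v$ with $v\in B$. Its total length is therefore $O(k)$.
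\end{proof}

\section{Tight bounds for an arbitrary pattern}\label{sec:hard}

We now prove Theorem~\ref{thm:pattern}. In this section, terminals are distinct vertices.

\subsection{The algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:pattern}(i)]
Embed the input graph. Replace each vertex of degree $d\ge4$ by a directed $d$-cycle, attaching the old edges to distinct vertices of the cycle in their cyclic order. A terminal is placed anywhere on its cycle. Give the new edges weight $1$, and give all old edges a common weight larger than the number of new edges. The old edges of an optimum solution of this instance form an optimum solution of the original one. The new graph is planar and subcubic, so its optimum solutions have treewidth at most $\tau(D)$. Thus Theorem~\ref{thm:FM} applies once we know $\tau(D)$ up to a constant factor.

For given $D$ and $w$, the property of being a planar subcubic minimal solution of $D$ with a $w\times w$ grid minor is expressible in monadic second-order logic with edge quantification. All such digraphs have treewidth $O(k)$, by Theorem~\ref{thm:structure}. Satisfiability of such sentences over graphs of bounded treewidth is decidable~\cite{Courcelle}. So we can compute the largest feasible $w$ from $D$ alone, and it is $\Theta(\tau(D))$ by (F1).
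\end{proof}

\subsection{Preparing the layout}

Fix $D$ and a plane subcubic minimal solution $H$ of treewidth $\tau(D)$. By (F1), it contains a wall of side $\Omega(\tau(D))$. A terminal is a single vertex and cannot pass on a choice of wire, so we first move the terminals off the wall.

\begin{lemma}\label{lem:layout}
There is a plane subcubic minimal solution of $D$ with a wall of side $\Omega(\tau(D))$ that contains no terminal.
\end{lemma}

\begin{proof}
We use two operations on a terminal $z$.

If $z$ has two incoming edges, they are consecutive around $z$, since $\deg z\le3$. Redirect them to a new vertex $u$ and add the edge $uz$. Treat two outgoing edges symmetrically. Repeat until all terminals have in-degree and out-degree at most $1$.

If $z$ now has edges $xz$ and $zy$, replace them by a path $x\to u\to v\to y$ through two new vertices, and add the edges $vz$ and $zu$ on one side of this path. We regard $xu$ and $vy$ as the old edges.

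Both operations give a plane subcubic solution. Old edges stay essential, because contracting the new edges restores the previous solution. The edge $uz$ in the first operation and the edge $uv$ in the second are essential too. Indeed, each is the only edge leaving the nonterminal $u$, which an essential edge enters. After the second operation, we restore minimality by deleting $vz$ and $zu$ one at a time if they are not essential. Both operations preserve a subdivision of the wall, and at the end it avoids all terminals.
\end{proof}

From now on, $H$ is this solution. A \emph{junction} is a nonterminal of degree $3$. It has either one incoming and two outgoing edges, or the reverse. A \emph{link} is a maximal directed path whose internal vertices are nonterminals of degree $2$. The links partition $E(H)$, and by minimality each joins two distinct vertices that are junctions or terminals.

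\subsection{From \textsc{Grid Tiling} to flows}

An instance of $r\times r$ \textsc{Grid Tiling} gives sets $S_{i,j}\subseteq[n]^2$ for $i,j\in[r]$. We must choose an element of each set so that elements with the same $i$ and consecutive $j$ agree in the first coordinate, and elements with the same $j$ and consecutive $i$ agree in the second. The problem $r$-\textsc{Clique} on $n$ vertices reduces to it with the same $r$ and $n$ \cite[Theorem~14.28]{book}.

A \emph{labelling} of $H$ assigns an integer $\lambda(v,P)$ to each junction $v$ and each link $P$ at $v$, such that $\lambda(u,P)=-\lambda(v,P)$ whenever $P$ joins two junctions $u$ and $v$. A set of integer triples is \emph{$L$-balanced} if each triple has sum $0$ and entries of absolute value less than $L$.

\begin{lemma}\label{lem:flow}
There is an absolute constant $c$ with the following property. Given an instance of $r\times r$ \textsc{Grid Tiling} with $2\le r\le\tau(D)/c$, put $L=n^6$. In time $O_D(L^2)$ we can construct an $L$-balanced set $R_v$ for each junction $v$, such that the instance is solvable if and only if some labelling has its triple at $v$ in $R_v$ for every $v$.
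\end{lemma}

\begin{proof}
Choose an $r\times r$ array of bricks $F_{i,j}$ in the wall. Each is an undirected cycle made of links, and bricks that are neighbours in the array share a junction. Colour the bricks by $\chi(F)\in\{0,1,2\}$ so that intersecting bricks get different colours. Fix a direction of travel around each brick, regardless of the directions of its edges.

Put $B=n^2$ and identify $[n]^2$ with $\{0,\dots,B-1\}$. Given a value $y_F$ for each brick, send $B^{\chi(F)}y_F$ units of flow around $F$. The net flow leaving a junction $v$ along a link $P$ is
\begin{equation}\label{eq:flow}
\sum_{F\supseteq P}\pm B^{\chi(F)}y_F ,
\end{equation}
with signs that depend only on $v$, $P$, and $F$. The three net flows at $v$ sum to $0$, have absolute value less than $B^3=L$, and depend only on the bricks through $v$. Let $R_v$ consist of the triples arising from values $y_{F_{i,j}}\in S_{i,j}$ for these bricks that satisfy all \textsc{Grid Tiling} constraints among them. If $v$ lies on no chosen brick, then $R_v=\{(0,0,0)\}$.

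A solution of the instance gives a labelling by \eqref{eq:flow}. Conversely, take a labelling with all triples in the sets $R_v$, and choose at each junction values that witness its triple. The bricks containing a link have distinct colours. So the sum \eqref{eq:flow} determines their values, by successive reduction modulo powers of $B$. Hence the two ends of a link of $F$ assign the same value to $F$, and so do all junctions on $F$. Each constraint is checked at a junction shared by its two bricks, so these values solve the instance.
\end{proof}

\subsection{The junction gadget}

\begin{lemma}\label{lem:gadget}
For each $L$-balanced set $R$ there is a plane digraph with positive integer edge weights of total $O(L^2)$ that has the following properties.
\begin{enumerate}
\item[(1)] Its outer face contains sources $a_\alpha$, sinks $b_\beta$, and sinks $c_\gamma$, called \emph{ports}, for $-L<\alpha,\beta,\gamma<L$. Counterclockwise, the three groups appear in this order, each with increasing indices.
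\item[(2)] A subgraph in which $a_\alpha$ reaches $b_\beta$ and $c_\gamma$ has weight at least $16L$. There is such a subgraph of weight exactly $16L$ if and only if $(\alpha,\beta,\gamma)\in R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with the integer points of $[-L,L]^2$. Add all edges in the directions $(1,0)$ and $(0,1)$ with weight $4$, and all edges in the direction $(1,1)$ with weight $6$. This grid is planar. A shortest path with displacement $(i,j)$, where $i,j\ge0$, has weight
\begin{equation}\label{eq:dist}
3(i+j)+|i-j|=\max(4i+2j,\;2i+4j).
\end{equation}
Let $p_\alpha=(-L+\max(\alpha,0),\,-L+\max(-\alpha,0))$ be the first grid point on the diagonal $x-y=\alpha$. Attach the ports by the following edges:
\begin{itemize}
\item $a_\alpha\to p_\alpha$, of weight $3|\alpha|+1$;
\item $(L,\beta)\to b_\beta$, of weight $L+\beta$;
\item $(-\gamma,L)\to c_\gamma$, of weight $L-\gamma$.
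\end{itemize}
Then (1) holds.

Let $\omega$ be $1$ at the points $(-\gamma,\beta)$ with $(\alpha,\beta,\gamma)\in R$, and $0$ at all other grid points. It vanishes on the boundary of the grid. Add $\omega(v)-\omega(u)$ to the weight of each grid edge $uv$. The weights remain positive, and along a path the changes telescope.

A subgraph as in (2) contains an out-tree with root $a_\alpha$ and leaves $b_\beta,c_\gamma$. The tree consists of three edge-disjoint paths meeting at a grid point $z=(x,y)$. Since $z$ reaches both leaves, $x\le-\gamma$ and $y\le\beta$. By \eqref{eq:dist}, the parts of the three paths inside the grid have weights at least
\begin{gather*}
3(x+y+2L-|\alpha|)+|x-y-\alpha|+\omega(z),\\
4(L-x)+2(\beta-y)-\omega(z),\qquad 4(L-y)+2(-\gamma-x)-\omega(z).
\end{gather*}
Adding the three port edges, the tree has weight at least
\[
16L+3(-\gamma-x)+3(\beta-y)+|x-y-\alpha|+\bigl(1-\omega(z)\bigr).
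\]
The last four terms are nonnegative. They all vanish exactly when $z=(-\gamma,\beta)$, $\alpha+\beta+\gamma=0$, and $\omega(z)=1$. As all triples of $R$ have sum $0$, this forces $(\alpha,\beta,\gamma)\in R$. Conversely, for a triple in $R$, follow the diagonal from $p_\alpha$ to $(-\gamma,\beta)$, and from there go straight right and straight up. With the port edges, this tree has weight $16L$.
\end{proof}

\subsection{The reduction}

\begin{proof}[Proof of Theorem~\ref{thm:pattern}(ii)]
Let $c$ be at least the constant of Lemma~\ref{lem:flow}, and let $r=\lfloor\tau(D)/c\rfloor$. We may assume that $r\ge2$. Turn an $n$-vertex instance of $r$-\textsc{Clique} into \textsc{Grid Tiling}, and construct the sets $R_v$. Suppose that $H$ has $j$ junctions and $\ell$ links.

\emph{Construction.} Replace each junction $v$ with one incoming link by the gadget for $R_v$. The ports $a$ serve the incoming link, the ports $b$ and $c$ serve the other two links in counterclockwise order, and the coordinates of $R_v$ are ordered accordingly. For a junction with one outgoing link, do the same with all edges of the gadget reversed and the ports $a$ serving that link.

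Replace each link between two junctions by $2L-1$ edges, called \emph{wires}, directed like the link. They join the port with index $\lambda$ at one end to the port with index $-\lambda$ at the other. The indices increase counterclockwise at both ends, so the wires do not cross. If one end of a link is a terminal, all its wires attach to that terminal. A link between two terminals becomes a single wire. The resulting digraph $G$ is planar. Give each wire weight $\Lambda=16Lj+1$, and set the budget to $\Lambda\ell+16Lj$.

\emph{From a labelling to a solution.} Take a labelling with all triples in the sets $R_v$. For each link choose the wire indicated by the labels, and in each gadget choose the tree of weight $16L$. The result meets the budget. Each terminal-to-terminal path of $H$ can be followed in it, so it is a solution of $D$.

\emph{From a solution to a labelling.} Let $G'$ be a solution within the budget. Contracting the gadgets maps each terminal-to-terminal path of $G$ to a walk of $H$. Every link $P$ is essential for some demand, so a path of $G'$ for this demand uses a wire of $P$. The budget is less than $\Lambda(\ell+1)$. Hence $G'$ has exactly one wire of each link, and these wires define a labelling.

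Consider a junction with one incoming link, and let $P$ be one of its outgoing links. Some demand path of $G'$ uses the chosen wire of $P$. The gadget contains no terminal, so this path entered it through the only chosen incoming wire. Thus, inside the gadget, the chosen port $a_\alpha$ reaches both chosen ports $b_\beta$ and $c_\gamma$. The symmetric statement holds for reversed gadgets. By Lemma~\ref{lem:gadget}, $G'$ has weight at least $16L$ in each gadget. The budget forces equality everywhere, so the triple at each junction $v$ lies in $R_v$.

\emph{Size.} Replace each edge of weight $w$ by a directed path of length $w$. The gadgets have total weight $O_D(L^2)$, and there are $O_D(L)$ wires of weight $O_D(L)$. So in time $O_D(L^2)=O_D(n^{12})$ we obtain an equivalent unweighted planar instance of $D$-SN. An $O(n^e)$ algorithm for planar $D$-SN therefore decides $r$-\textsc{Clique} in time $O(n^{12e})$.
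\end{proof}

Under LCH, part (ii) gives $12e>\delta\lfloor\tau(D)/c\rfloor$ whenever $\tau(D)$ is large enough. Together with part (i), this proves the last assertions of Theorem~\ref{thm:pattern}.

\end{document}
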